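\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Minimal penalties and the rate of least squares on H\"older balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study least squares on a H\"older ball of smoothness $\alpha$ in dimension $d>2\alpha$. Birg\'e and Massart (1993) bounded its quadratic risk by $n^{-\alpha/d}$, which is slower than the minimax rate, and showed that such a loss can occur on specially designed models. We determine when it occurs on the ball itself: for symmetric noise, the rate $n^{-\alpha/d}$ is attained if and only if $\alpha\geq1$. For $\alpha<1$, least squares is minimax in dimension one and minimax up to a logarithmic factor in dimension two. In higher dimension its risk is $O(n^{-2\alpha/(d(1+\alpha))})$, which is sharp among metric spaces of dimension $d$. On the unit interval no symmetry is needed, and maximum likelihood for a H\"older density bounded away from zero is minimax as well. The main tool is a precise comparison of the minimal penalties of local submodels.
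\end{abstract}

\section{Introduction}

The risk of a minimum contrast estimator is usually bounded through the entropy of the model. When the entropy integral converges, the bound typically matches the minimax risk, and when it diverges it does not; see Birg\'e and Massart \cite{BM93} and van de Geer \cite{vdG}. The basic example is a ball of $\alpha$-H\"older functions on $[0,1]^d$. Its minimax quadratic risk is of order $n^{-2\alpha/(2\alpha+d)}$ (Stone \cite{Stone}). The entropy bound for least squares is $n^{-\alpha/d}$ when $\alpha<d/2$, and $n^{-1/2}\ln n$ when $\alpha=d/2$.

Birg\'e and Massart \cite[Section 4]{BM93} built special sets of H\"older functions on $[0,1]$, with $\alpha<1/2$, on which minimum contrast estimation is really that slow, up to a logarithmic factor. This example is a standard motivation for sieves and penalties. It does not decide what happens on the whole ball, because the risk of least squares is not monotone in the model. To our knowledge this question has remained open, even for $d=1$.

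Other large models are now better understood. Least squares or maximum likelihood is minimax, up to logarithmic factors, in multivariate isotonic regression (Han et al.\ \cite{HWCS}), in log-concave density estimation (Kur, Dagan and Rakhlin \cite{KDR}) and for classes built from sets (Han \cite{Han}). In these examples the empirical process is smaller than the entropy bound predicts. This explanation is not available for H\"older balls, where its supremum is truly of order $n^{-\alpha/d}$. In the other direction, Kur, Rakhlin and Guntuboyina \cite{KRG} and Kur et al.\ \cite{KGGS} proved that least squares is suboptimal for convex bodies and convex functions in high dimension. Building on Chatterjee \cite{Cha}, they choose a target around which the model is poor, close to a point around which it is rich. Our lower bound for $\alpha\geq1$ follows this strategy.

For general convex models, Kur, Putterman and Rakhlin \cite{KPR} showed that the variance of least squares is at most of minimax order. So the question is one of bias. Prasadan and Neykov \cite{PN} gave criteria for optimality in the Gaussian sequence model. In that model, a H\"older ball defined through wavelet coefficients is a hyperrectangle, and least squares is then optimal for every $\alpha$. This fact does not carry over to an equivalent norm, and our results show that the usual ball behaves differently.

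Our approach comes from the theory of minimal penalties of Birg\'e and Massart \cite{BM07} and Arlot and Massart \cite{AM}, in the form developed by Saumard \cite{Sau} for heteroscedastic regression. The idea in \cite{Sau} is to evaluate the empirical excess loss of each model precisely, instead of bounding it from above. The behavior of a selection procedure is then read from the way its mean, the minimal penalty, varies along the collection. We view least squares on a H\"older ball as selection, with no penalty, among local submodels. For $\alpha<1$ their minimal penalties are large but so close to each other that they cancel. For $\alpha\geq1$ they can differ at first order, and the estimator moves toward the richer submodels.

We obtain in this way that the Birg\'e--Massart rate is attained exactly when $\alpha\geq1$. For $\alpha<1$ we improve it by a power of $n$ in every dimension. The critical dimension for optimality turns out to be $2$, and not $2\alpha$.

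Section \ref{sec:frame} describes the framework. The results on least squares are stated in Section \ref{sec:main}. Section \ref{sec:interval} deals with the unit interval and maximum likelihood, and Section \ref{sec:proofs} contains the proofs.

\section{Statistical framework}\label{sec:frame}

\subsection{Least-squares estimation}

Let $x_1,\dots,x_n$ be fixed points of a metric space $(\cX,\rho)$, and write $\rho_{ij}=\rho(x_i,x_j)$. We observe
\[
Y_i=s_*(x_i)+\eps_i,\qquad 1\leq i\leq n.
\]
Random designs are treated in Corollary \ref{cor:random}. When convenient, a function is identified with its vector of values on the design. We set $\ip{v}{w}=n^{-1}\sum_iv_iw_i$ and $\|v\|_n^2=\ip vv$. The least-squares estimator on a model $M$ is denoted by $s_n(M)$, and the projection of $s_*$ onto $M$ by $s_M$. The \emph{empirical excess loss} of $M$ is
\[
\mathrm p_2(M)=\|Y-s_M\|_n^2-\|Y-s_n(M)\|_n^2 .
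\]
As in \cite{Sau}, its expectation is called the \emph{minimal penalty} of $M$. For $t\geq0$, let $N(t)\leq n$ be the smallest number of cells in a partition of the design into sets of diameter at most $t$.

\subsection{H\"older balls}

For $0<\alpha\leq1$ and $L>0$, let
\[
\cH(\alpha,L)=\{s:\cX\to\R\ ;\ |s(x)-s(y)|\leq L\rho(x,y)^\alpha\text{ for all }x,y\}.
\]
A function that satisfies these constraints on the design extends to an element of $\cH(\alpha,L)$, by the formula $\min_i\{s(x_i)+L\rho(\cdot,x_i)^\alpha\}$.

On $\cX=[0,1]^d$ with the Euclidean distance we allow any $\alpha>0$. Write $\alpha=k+\gamma$, with $k$ an integer and $0<\gamma\leq1$. Then $\cH(\alpha,L)$ is the set of $s\in C^k$ such that
\[
[s]_{x,y}:=\max_{|\beta|=k}|\partial^\beta s(x)-\partial^\beta s(y)|\leq L|x-y|^\gamma\quad\text{for all }x,y.
\]

We always assume that $s_*\in\cH(\alpha,L)$. We denote by $\hs$ a measurable version of the least-squares estimator on $\cH(\alpha,L)$, and we put $u=\hs-s_*$. For every $s^\circ\in\cH(\alpha,L)$, possibly random, the inequality $\|Y-\hs\|_n\leq\|Y-s^\circ\|_n$ reads
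\begin{equation}\label{basic}
\|u\|_n^2\leq\|s^\circ-s_*\|_n^2+2\ip{\eps}{\hs-s^\circ}.
\end{equation}

\section{The rate of least squares}\label{sec:main}

\subsection{Underlying concepts}

This subsection is informal. Fix a scale $r$, and cover the ball by local models
\[
M_\varphi=\{s\in\cH(\alpha,L)\ ;\ \|s-\varphi\|_\infty\leq Lr^\alpha/2\},
\]
whose centers $\varphi$ are smooth at scale $r$. Least squares selects the center that minimizes
\[
\|Y-s_{M_\varphi}\|_n^2-\mathrm p_2(M_\varphi).
\]
The first term behaves like the criterion of a sieve estimator. The second measures how well the model fits the noise, mostly by oscillating at the scale $n^{-1/d}$ of the design. It can be of order $n^{-\alpha/d}$. The classical analysis, which takes $s^\circ=s_*$ in \eqref{basic}, counts this whole term as an error. Yet only its variation with $\varphi$ affects the selection. We therefore take for $s^\circ$ a function that is close to $s_*$ and overfits as much as $\hs$ does.

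When $\alpha<1$, a smooth center uses a vanishing fraction of the H\"older constraint at small distances. We show that it then reduces the minimal penalty by no more than the complexity of a class of \emph{Lipschitz} functions. This is why the critical dimension is $2$.

When $\alpha\geq1$, the target can saturate the constraint in a way that forbids small oscillations, and this cannot be undone by a small change of the function. The models near $s_*$ then have a smaller minimal penalty than their neighbors. Selection without a penalty leaves them, just as an underpenalized procedure selects the largest models in \cite{Sau}.

\subsection{Assumptions and comments}

\begin{description}
\item[(An)] The $\eps_i$ are independent and centered, with $\E\eps_i^2\leq\sigma^2$.
\item[(As)] Each $\eps_i$ has a symmetric distribution.
\item[(Al)] There is $\sigma_{\min}>0$ such that $\E|\eps_i|\geq\sigma_{\min}$ for all $i$.
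\item[(Ad)] There are real numbers $A,d>0$ such that $N(t)\leq At^{-d}$ for $0<t\leq1$.
\item[(Ag)] $\cX=[0,1]^d$ and the design is the grid $\{a,2a,\dots,1\}^d$, where $1/a=n^{1/d}$ is an integer.
\end{description}

The noise may be heteroscedastic, and only two moments are required. Independent $\mathcal N(0,\sigma^2)$ errors satisfy (\textbf{An}), (\textbf{As}) and (\textbf{Al}). Symmetry is used at a single step, in Lemma \ref{lem:trunc}. Assumption (\textbf{Ad}) holds for every design in $[0,1]^d$, with $A$ depending only on $d$.

As a benchmark, the histogram estimator on a partition achieving $N(r)$ has risk at most $L^2r^{2\alpha}+\sigma^2N(r)/n$ when $\alpha\leq1$. Under (\textbf{Ad}), the best $r$ gives the rate $n^{-2\alpha/(2\alpha+d)}$.

\subsection{Statement of the theorems}\label{sec:thms}

\begin{theorem}\label{th:upper}
Let $0<\alpha\leq1$ and assume \textup{(\textbf{An})} and \textup{(\textbf{As})}. For every metric space, every design and every $r>0$,
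\begin{equation}\label{main}
\E\|\hs-s_*\|_n^2\leq2L^2r^{2\alpha}+4\sigma^2\frac{N(r)}n+56\,\sigma Lr^{\alpha-1}\int_0^r\sqrt{\frac{N(t)}n}\,dt .
\end{equation}
If \textup{(\textbf{Ad})} also holds and $n\geq2$, then $\E\|\hs-s_*\|_n^2\leq C\psi_n$, where $C$ depends only on $\alpha,L,\sigma,A,d$ and
\[
\psi_n=\begin{cases}
n^{-2\alpha/(2\alpha+d)}&\text{if }d<2,\\
\big((\ln n)^2/n\big)^{\alpha/(1+\alpha)}&\text{if }d=2,\\
n^{-2\alpha/(d(1+\alpha))}&\text{if }d>2.
\end{cases}
\]
\end{theorem}

For instance, when $d=1$ and $\alpha=1/4$, the risk is of the minimax order $n^{-1/3}$, whereas the entropy bound is $n^{-1/4}$. Whenever $\alpha<\min(1,d/2)$, the rate $\psi_n$ is smaller than $n^{-\alpha/d}$ by a power of $n$.

\begin{corollary}\label{cor:random}
Let $0<\alpha\leq1$. Suppose that the design is an i.i.d.\ sample from $P^X$, and that \textup{(\textbf{An})} and \textup{(\textbf{As})} hold conditionally on it. Suppose that $\cX$ has diameter at most $1$ and, for each $t\leq1$, has a partition into at most $At^{-d}$ measurable sets of diameter at most $t$. Then $\E\int(\hs-s_*)^2\,dP^X\leq C\psi_n$.
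\end{corollary}

The next theorem shows that the picture changes at $\alpha=1$.

\begin{theorem}\label{th:lower}
Let $1\leq\alpha<d/2$ and assume \textup{(\textbf{An})}, \textup{(\textbf{Al})} and \textup{(\textbf{Ag})}. There are constants $c,C>0$, independent of $n$, such that for all large $n$,
\[
c\,n^{-\alpha/d}\leq\sup_{s_*\in\cH(\alpha,L)}\E\|\hs-s_*\|_n^2\leq C\,n^{-\alpha/d}.
\]
\end{theorem}

Theorems \ref{th:upper} and \ref{th:lower} answer the question of the introduction for every pair $(\alpha,d)$ with $\alpha<d/2$. We also show that the exponent in Theorem \ref{th:upper} for $d>2$ is the best possible under its assumptions.

\begin{theorem}\label{th:sharp}
Let $0<\alpha\leq1$ and $d>2$, and let the $\eps_i$ be independent Rademacher variables. For all large $n$ there are a metric space and a design satisfying \textup{(\textbf{Ad})} with $A=2^d$, and a target $s_*\in\cH(\alpha,1)$, such that
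\[
\E\|\hs-s_*\|_n^2\geq c\,n^{-2\alpha/(d(1+\alpha))},
\]
where $c>0$ does not depend on $n$.
\end{theorem}

The space in Theorem \ref{th:sharp} is not Euclidean. On the cube with $d\geq3$ and $\alpha<1$, we do not determine the exact exponent, which lies between $2\alpha/(d(1+\alpha))$ and $2\alpha/(2\alpha+d)$. We also leave open the exact logarithmic factors when $d=2$ or $\alpha=d/2\geq1$.

\section{The unit interval and maximum likelihood}\label{sec:interval}

The unit interval is the setting of the example in \cite{BM93}. There the order structure can replace the symmetry of the noise, and the argument also applies to the likelihood.

\begin{theorem}\label{th:interval}
Let $\cX=[0,1]$ and $0<\alpha<1$.
\begin{enumerate}
\item[(i)] Under \textup{(\textbf{An})} alone, for every design and with an absolute constant $C$,
\[
\E\|\hs-s_*\|_n^2\leq C\min_{D\in\mathbb N^*}\Big\{L^2D^{-2\alpha}+\frac{\sigma^2D}n\Big\}.
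\]
\item[(ii)] Let $X_1,\dots,X_n$ be i.i.d.\ with a density $s_*\in\cH(\alpha,L)$ such that $s_*\geq b>0$. Let $\widetilde s$ maximize the likelihood over all probability densities in $\cH(\alpha,L)$. Then, with $C$ depending only on $\alpha,L,b$,
\[
\E\int_0^1(\widetilde s-s_*)^2\leq C\,n^{-2\alpha/(2\alpha+1)}.
\]
\end{enumerate}
\end{theorem}

Since $s_*\geq b$, the bound in (ii) also holds for the squared Hellinger distance. So the slow rate found in \cite{BM93} disappears when the model is enlarged to the whole ball.

\section{Proofs}\label{sec:proofs}

Section \ref{sec:general} compares minimal penalties for general moduli of continuity. The results of Sections \ref{sec:thms} and \ref{sec:interval} are then proved in turn. For $v\in\R^n$ and a set $B$ of indices, we write $v(B)=\sum_{i\in B}v_i$ and $|v|_1=\sum_i|v_i|$. Under (\textbf{An}), a deterministic linear map $\Pi$ of norm at most one and rank at most $D$ satisfies $\E\|\Pi\eps\|_n^2\leq\sigma^2D/n$.

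\subsection{A more general setting}\label{sec:general}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is subadditive, so $\omega\circ\rho$ satisfies the triangle inequality. The set
\[
\Lip(\omega)=\{v\in\R^n\ ;\ |v_i-v_j|\leq\omega(\rho_{ij})\text{ for all }i,j\}
\]
is closed, convex and symmetric. It is stable under pointwise maxima, pointwise minima and the addition of constants. For bounded $\omega$, let
\[
M(\omega)=\{v\in\Lip(\omega)\ ;\ \max_i|v_i|\leq\omega(\infty)/2\},\qquad Z(\omega)=\max_{v\in M(\omega)}\ip\eps v .
\]
The empirical excess loss of $s_*+M(\omega)$ lies between $2Z(\omega)-\omega(\infty)^2/4$ and $2Z(\omega)$. Thus $2\E Z(\omega)$ is its minimal penalty, up to an error that is negligible below. Put $\omega^t=\omega(\cdot\wedge t)$, so that $M(\omega^t)$ consists of the elements of $\Lip(\omega)$ bounded by $\omega(t)/2$.

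The first lemma bounds the \emph{increments} of the minimal penalty. Its proof uses the classical $\ell_1$-contraction property of order-preserving, mass-preserving maps \cite{CT}. The way sign segregation is combined with a variance bound is reminiscent of the analysis of annihilating particle systems \cite{BL}.

\begin{lemma}\label{lem:trunc}
Assume \textup{(\textbf{An})} and \textup{(\textbf{As})}. For every modulus $\omega$ and all $0\leq t\leq t'<\infty$,
\[
\E Z(\omega^{t'})-\E Z(\omega^t)\leq\frac\sigma2\int_t^{t'}\sqrt{N/n}\;d\omega .
\]
\end{lemma}

\begin{proof}
Let $b=\omega(t)$, $b'=\omega(t')$ and $\kappa>0$. For $e\in\R^n$, let $v$ maximize
\[
\sum_ie_iv_i-\frac\kappa2\sum_i(|v_i|-b/2)_+^2
\]
over $\Lip(\omega)$. A maximizer exists by coercivity. Set $\nu_i=\kappa\sign(v_i)(|v_i|-b/2)_+$. The first-order condition is
\begin{equation}\label{foc}
\sum_i(e_i-\nu_i)(w_i-v_i)\leq0\qquad\text{for all }w\in\Lip(\omega).
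\end{equation}

\emph{Contraction.} Let $(e',v',\nu')$ be another such triple, and let $B=\{i;\ v_i>v_i'\}$. For small $\tau>0$, the vectors
\[
v-\tau\mathbf 1_B=v\wedge\big(v'\vee(v-\tau)\big),\qquad v'+\tau\mathbf 1_B=v'\vee\big(v\wedge(v'+\tau)\big)
\]
belong to $\Lip(\omega)$. So \eqref{foc} gives $\nu(B)\leq e(B)$ and $\nu'(B)\geq e'(B)$. As $\nu_i$ is a nondecreasing function of $v_i$,
\[
\sum_i(\nu_i-\nu'_i)_+=\nu(B)-\nu'(B)\leq\sum_i(e_i-e_i')_+ .
\]
Exchanging the two triples and adding, we get $|\nu-\nu'|_1\leq|e-e'|_1$. In particular $\nu$ is determined by $e$. It is an odd function of $e$, and $|\nu|_1\leq|e|_1$.

\emph{Size of $\nu$.} Take $e=\eps$, and partition the design into $N(t)$ cells $Q$ of diameter at most $t$. If $\nu_i>0>\nu_j$, then $v_i-v_j>b$, so $i$ and $j$ lie in different cells. Hence $|\nu|_1=\sum_Q|\nu(Q)|$. By oddness and (\textbf{As}), $\E\nu(Q)=0$. Let $\nu^{(i)}$ be obtained by replacing $\eps_i$ with an independent copy $\eps_i'$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} and the contraction property give
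\[
\sum_Q\E\,\nu(Q)^2\leq\frac12\sum_i\E\sum_Q\big(\nu(Q)-\nu^{(i)}(Q)\big)^2\leq\frac12\sum_i\E(\eps_i-\eps_i')^2\leq n\sigma^2 .
\]
By the Cauchy--Schwarz inequality, $\E|\nu|_1\leq\sigma\sqrt{nN(t)}$.

\emph{Conclusion.} For $w\in M(\omega^{t'})$ we have $\nu_i(w_i-v_i)\leq|\nu_i|(b'-b)/2$. The vector $v-\nu/\kappa$ is the truncation of $v$ at $\pm b/2$, so it lies in $M(\omega^t)$. Therefore \eqref{foc} yields
\[
\sum_i\eps_iw_i\leq\sum_i\eps_iv_i+\frac{b'-b}2|\nu|_1\leq nZ(\omega^t)+\frac{|\eps|_1^2}\kappa+\frac{b'-b}2|\nu|_1 .
\]
Maximize over $w$, take expectations and let $\kappa\to\infty$. We obtain
\[
\E Z(\omega^{t'})-\E Z(\omega^t)\leq\frac\sigma2\sqrt{N(t)/n}\,\big(\omega(t')-\omega(t)\big).
\]
Apply this on each interval of a subdivision of $[t,t']$. As $N$ is monotone and $\omega$ is continuous, the resulting sums converge to the integral when the mesh tends to zero.
\end{proof}

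\begin{lemma}[Comparison of minimal penalties]\label{lem:comp}
Assume \textup{(\textbf{An})} and \textup{(\textbf{As})}. Let $\omega_-$ and $\omega_+$ be moduli that are $C^1$ on $(0,r)$ and constant on $[r,\infty)$. Suppose that on $(0,r)$ we have $\omega_+'>0$, and that $q=\omega_-'/\omega_+'$ is nonincreasing with values in $[0,1]$. Then
\[
\E Z(\omega_+)-\E Z(\omega_-)\leq\frac\sigma2\int_0^r\sqrt{N(t)/n}\,\big(\omega_+'(t)-\omega_-'(t)\big)\,dt .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure on $[0,r]$ with $\mu((t,r])=q(t)$ for $0<t<r$. By Fubini's theorem, $\int\omega_+^\tau\,\mu(d\tau)=\omega_-$. For fixed $\eps$, $Z(\omega)$ is the value of a linear program, and it is a concave function of the right-hand sides $\omega(\rho_{ij})$ and $\omega(\infty)$. So Jensen's inequality gives $Z(\omega_-)\geq\int Z(\omega_+^\tau)\,\mu(d\tau)$. By Lemma \ref{lem:trunc},
\[
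\E Z(\omega_+)-\E Z(\omega_-)\leq\frac\sigma2\int\!\!\int_\tau^r\sqrt{N/n}\;d\omega_+\,\mu(d\tau)=\frac\sigma2\int_0^r\sqrt{N/n}\,(1-q)\,d\omega_+ .\qedhere
\]
\end{proof}

The last lemma is the usual chaining bound for Lipschitz functions, which goes back to Dudley \cite{Dud}.

\begin{lemma}\label{lem:chain}
Assume \textup{(\textbf{An})} and let $r,\lambda>0$. There is a map $p$ from $\{1,\dots,n\}$ to itself, taking at most $N(r)$ values, such that $\rho_{i,p(i)}\leq2r$ for all $i$ and
\[
\E\sup\big\{\ip\eps{h-h\circ p}\ ;\ h\text{ is $\lambda$-Lipschitz}\big\}\leq4\sigma\lambda\int_0^r\sqrt{N(t)/n}\,dt .
\]
\end{lemma}

\begin{proof}
Let $t_j=2^{-j}r$. Let $q_j$ send each index to a fixed representative of its cell in a partition achieving $N(t_j)$. Choose $J$ such that $t_J$ is smaller than every nonzero distance in the design. Set $p_J=q_J$, $p_j=q_j\circ p_{j+1}$ for $j<J$, and $p=p_0$. Then $h=h\circ p_J$ and $\rho_{i,p(i)}\leq\sum_jt_j\leq2r$.

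The vector $h\circ p_{j+1}-h\circ p_j$ is bounded by $\lambda t_j$ and is constant on the fibers $B$ of $p_{j+1}$. Its contribution is at most $\lambda t_jn^{-1}\sum_B|\eps(B)|$. There are at most $N(t_{j+1})$ fibers, so the mean of this quantity is at most
\[
\sigma\lambda t_j\sqrt{N(t_{j+1})/n}\leq4\sigma\lambda\int_{t_{j+2}}^{t_{j+1}}\sqrt{N(t)/n}\,dt .
\]
It remains to sum over $j$.
\end{proof}

\subsection{Proofs related to Section \ref{sec:thms}}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Set $b=Lr^\alpha$, $\lambda=Lr^{\alpha-1}$ and $\mathcal I=\sigma\lambda\int_0^r\sqrt{N(t)/n}\,dt$. Consider the moduli
\[
\omega_+(t)=L(t\wedge r)^\alpha+\lambda(t\wedge r),\qquad\omega_-(t)=L(t\wedge r)^\alpha-\alpha\lambda(t\wedge r).
\]
With $z=(t/r)^{1-\alpha}$, we have $\omega_-'/\omega_+'=\alpha(1-z)/(\alpha+z)$ and $\omega_+'-\omega_-'=(1+\alpha)\lambda$ on $(0,r)$. Lemma \ref{lem:comp} applies and gives
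\begin{equation}\label{cancel}
\E Z(\omega_+)-\E Z(\omega_-)\leq\mathcal I .
\end{equation}

\emph{A local model containing the estimator.} Let
\[
\widehat\varphi_i=\min_j\{\hs(x_j)+\lambda\rho_{ij}\}+b/2 .
\]
This vector is $\lambda$-Lipschitz. Since $Lt^\alpha-\lambda t\leq b$ for all $t\geq0$, we have $|\hs-\widehat\varphi|\leq b/2$ on the design. The increments of $\hs-\widehat\varphi$ are at most $\min(L\rho_{ij}^\alpha+\lambda\rho_{ij},b)\leq\omega_+(\rho_{ij})$. Hence $\hs-\widehat\varphi\in M(\omega_+)$.

\emph{A local model near the target.} The function $\eta(t)=Lt^\alpha-\omega_-(t)$ has derivative $\alpha L(t\vee r)^{\alpha-1}$. So it is a modulus, and $\eta(t)\leq\lambda t$. Let
\[
\varphi^\circ_i=\min_j\{s_*(x_j)+\eta(\rho_{ij})\}+\omega_-(\infty)/2 .
\]
Then $\varphi^\circ\in\Lip(\eta)$ and $|\varphi^\circ-s_*|\leq\omega_-(\infty)/2\leq b/2$. Let $v^\circ\in M(\omega_-)$ achieve $Z(\omega_-)$, and put $s^\circ=\varphi^\circ+v^\circ$. As $\eta(t)+\omega_-(t)=Lt^\alpha$, we have $s^\circ\in\cH(\alpha,L)$. Moreover $|s^\circ-s_*|\leq b$ on the design.

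\emph{Comparison of the two models.} The vector $h=\widehat\varphi-\varphi^\circ$ is $2\lambda$-Lipschitz, and $|h-u|\leq b$. Inequality \eqref{basic} gives
\[
\|u\|_n^2\leq b^2+2\big(Z(\omega_+)-Z(\omega_-)\big)+2\ip\eps{h-h\circ p}+2\ip\eps{h\circ p},
\]
with $p$ as in Lemma \ref{lem:chain}. Let $\Pi$ be the projection onto the vectors that are constant on the fibers of $p$. Since $|h-h\circ p|\leq4b$,
\[
2\ip\eps{h\circ p}\leq2\|\Pi\eps\|_n(\|u\|_n+5b)\leq\tfrac12\|u\|_n^2+2\|\Pi\eps\|_n^2+10b\|\Pi\eps\|_n .
\]
We have $\E\|\Pi\eps\|_n^2\leq\sigma^2N(r)/n$, and so $b\,\E\|\Pi\eps\|_n\leq\mathcal I$ because $N$ is nonincreasing. With \eqref{cancel} and Lemma \ref{lem:chain}, this yields
\[
\tfrac12\E\|u\|_n^2\leq b^2+2\sigma^2N(r)/n+(2+16+10)\,\mathcal I,
\]
which is \eqref{main}.

Under (\textbf{Ad}), use $N(t)\leq\min(n,At^{-d})$. For $r\leq1$, the integral in \eqref{main} is at most a constant times $r^{1-d/2}n^{-1/2}$, $n^{-1/2}\ln n$ or $n^{-1/d}$, according as $d<2$, $d=2$ or $d>2$. Take respectively
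\[
r=n^{-1/(2\alpha+d)},\qquad r=(n^{-1/2}\ln n)^{1/(1+\alpha)},\qquad r=n^{-1/(d(1+\alpha))}.
\]
In each case the three terms of \eqref{main} are $O(r^{2\alpha})$, and $r^{2\alpha}=\psi_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Take $r$ as above, and partition $\cX$ into at most $Ar^{-d}$ cells $Q$ of diameter at most $r$. Call $Q$ good if it contains at least $nP^X(Q)/2$ design points. On a good cell of positive probability, $u^2$ is at most $8L^2r^{2\alpha}$ plus twice its average over the design points of $Q$. Everywhere, $u^2\leq2\|u\|_n^2+8L^2$. By Chebyshev's inequality, $Q$ fails to be good with probability at most $4/(nP^X(Q))$. Hence
\[
\E\int u^2\,dP^X\leq6\,\E\|u\|_n^2+8L^2r^{2\alpha}+32L^2Ar^{-d}/n .
\]
Now apply Theorem \ref{th:upper} conditionally on the design.
\end{proof}

We turn to Theorem \ref{th:lower}, where $a^\alpha=n^{-\alpha/d}$ and $\alpha=k+\gamma$. Let $\Delta s(x)=s(x+ae_1)-s(x)$, where $e_1$ is the first basis vector, and let
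\[
R(s)=\frac1n\sum_x|\Delta^{k+1}s(x)| .
\]
Here and below, sums run over the grid points where the differences are defined. The function $a^{-k}\Delta^ks$ is an average of translates of $\partial_1^ks$ by at most $ka$. So if $s\in\cH(\alpha,B)$, this function is $\gamma$-H\"older with constant $B$, and $|\Delta^{k+1}s|\leq Ba^\alpha$. The next lemma says that a function cannot fit the noise unless $R(s)$ is of order $a^\alpha$.

\begin{lemma}\label{lem:rough}
Assume \textup{(\textbf{An})} and \textup{(\textbf{Ag})}, with $\theta:=1/2-\alpha/d>0$. There is $C=C(\alpha,d,\sigma,B)$ such that, for every random $s\in\cH(\alpha,B)$ and every integer $1\leq m\leq1/a$,
\[
\E|\ip\eps s|\leq Ca^\alpha\Big(m^{-\theta}+m^{k+1}\sqrt{a^{-\alpha}\E R(s)}\Big)+C\sqrt{\E\|s\|_n^2/n}.
\]
\end{lemma}

\begin{proof}
Cut each grid line of direction $e_1$ into blocks of $m$ to $2m-1$ consecutive points. Let $\Pi$ be the projection onto the vectors that are polynomial of degree at most $k$ on each block. Its rank is at most $(k+1)n/m$. Let $\Pi_j$ be the projection onto piecewise polynomials of degree at most $k$ on the dyadic cubes of side $2^{-j}$. The range of $\Pi_0$ is contained in that of $\Pi$, and
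\[
\ip\eps s=\ip{\Pi_0\eps}s+\ip{(\Pi-\Pi_0)\eps}s+\ip\eps{s-\Pi s}.
\]
The first term gives the last term of the bound.

For the second, let $T_js$ be the piecewise Taylor polynomial of degree $k$ of $s$ on the dyadic cubes of side $2^{-j}$, so that $\|s-T_js\|_\infty\leq C2^{-j\alpha}$. We may replace $s$ by $s-T_0s=\sum_{j\geq1}(T_js-T_{j-1}s)$. The mean absolute value of the term is then at most
\[
C\sum_{j\geq1}2^{-j\alpha}\,\E\|\Pi_j(\Pi-\Pi_0)\eps\|_n\leq C\sum_{j\geq1}2^{-j\alpha}\sqrt{\min(2^{jd},n/m)/n}\leq Ca^\alpha m^{-\theta}.
\]

For the third, blocks with at most $k+1$ points contribute nothing. On any other block, $s$ differs from its interpolating polynomial at the first $k+1$ points by at most $(2m)^k\sum|\Delta^{k+1}s|$, where the sum is over the differences inside the block. Hence
\[
\|s-\Pi s\|_n^2\leq(2m)^{2k+2}\,n^{-1}\sum_x|\Delta^{k+1}s(x)|^2\leq(2m)^{2k+2}Ba^\alpha R(s),
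\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
By scaling we take $L=1$. Inequality \eqref{basic} with $s^\circ=s_*$ and Lemma \ref{lem:rough} with $m=1$ give $\E\|u\|_n^2\leq Ca^\alpha+C(\E\|u\|_n^2/n)^{1/2}$. This proves the upper bound.

\medskip\noindent\underline{\textbf{The target.}} Let $\Phi$ be the odd, $16$-periodic function such that $\Phi(8-t)=\Phi(t)$ and
\[
\Phi(t)=2^{\gamma-1}\min(t,t^\gamma)\qquad\text{for }0\leq t\leq4 .
\]
It is $1$-Lipschitz. It is also $\gamma$-H\"older with constant $1$. Indeed, for two points of $[-4,4]$ of the same sign this follows from subadditivity, and for opposite signs from $2^{\gamma-1}(t^\gamma+t'^\gamma)\leq(t+t')^\gamma$. The extension to $\R$ is obtained by composing with a $1$-Lipschitz triangle wave. As $\Phi$ has mean zero, there is a periodic $F$ with $F^{(k)}=\Phi$. For a scale $r$ chosen below, with $r\to0$ and $a/r\to0$, we set $s_*(x)=r^\alpha F(x_1/r)$, where $x_1$ now denotes the first coordinate of $x$. Then
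\begin{equation}\label{target}
\|s_*\|_\infty\leq Cr^\alpha,\qquad[s_*]_{x,y}\leq\min\big(|x-y|^\gamma,\ r^{\gamma-1}|x-y|\big).
\end{equation}
Suppose, for a contradiction, that along a subsequence
\begin{equation}\label{contra}
\E\|u\|_n^2=o(a^\alpha).
\end{equation}
All limits are taken along this subsequence. Note that the last term in Lemma \ref{lem:rough} is $o(a^\alpha)$ whenever $\E\|s\|_n^2=O(a^\alpha)$.

We also need a function that fits the noise. Place at each design point a copy of a fixed smooth bump, rescaled to radius $a/3$, with value $c_1a^\alpha\sign(\eps_i)$ at its center. Let $v$ be the sum of these bumps. If the constant $c_1>0$ is small enough, then $v\in\cH(\alpha,1)$ and $\|\partial^\beta v\|_\infty\leq a^{\alpha-|\beta|}$ for $|\beta|\leq k$.

\medskip\noindent\underline{\textbf{Integer smoothness ($\gamma=1$).}} Take $r=c\sqrt a$, with $c$ a small constant. Here $\Phi'=\pm1$. Call exceptional the points $0$, $1$ and the kinks of $\Phi(\cdot/r)$. Given a small $\eta>0$, let $\chi(x_1)$ be the product of $\Phi'(x_1/r)$ and a smooth cutoff with values in $[0,1]$. We take the cutoff equal to $0$ within $\eta r$ of the exceptional points and to $1$ beyond $2\eta r$, with $|\chi^{(k+1)}|\leq C_\eta r^{-k-1}$.

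For large $n$, wherever $\chi\neq0$ we have $\Delta^{k+1}s_*=a^\alpha\sign\chi$, while $|\Delta^{k+1}\hs|\leq a^\alpha$. Thus $|\chi|\,|\Delta^{k+1}u|=-\chi\,\Delta^{k+1}u$. Summing by parts $k+1$ times,
\[
R(u)\leq C\eta a^\alpha+C_\eta(a/r)^\alpha\|u\|_n .
\]
As $\eta$ is arbitrary, \eqref{contra} gives $\E R(u)=o(a^\alpha)$. Lemma \ref{lem:rough}, with $m$ arbitrarily large, then gives $\E\ip\eps u=o(a^\alpha)$. Since $\E\ip\eps{s_*}=0$, inequality \eqref{basic} with $s^\circ=v$ yields
\[
\big(2c_1\sigma_{\min}-o(1)\big)a^\alpha\leq2\,\E\ip\eps{v-\hs}\leq\E\|v-s_*\|_n^2\leq\big(Cc^{2\alpha}+o(1)\big)a^\alpha .
\]
This is false if $c$ was chosen small enough.

\medskip\noindent\underline{\textbf{Fractional smoothness ($\gamma<1$, $k\geq1$).}} Take for $r$ a multiple of $a$ such that $a^\gamma r^k\sim c\,a^{\alpha/2}$, with $c$ a small constant. Then $r$ is of order $a^{(k-\gamma)/(2k)}$, so $r\to0$ and $a/r\to0$. This is where we use $k\geq1$. Fix a smooth nonzero $\chi_0:\R\to[0,1]$ supported in $[2,3]$, and let
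\[
\chi(x)=\sum_p\chi_0\big((x_1-p)/r\big),
\]
where $p$ runs over the multiples of $16r$ in $[8r,1-8r]$. For large $n$ we have $\E\ip\eps{\chi v}\geq c_0a^\alpha$, with $c_0>0$ independent of $c$.

\emph{Step 1: the estimator is not rough on the support of $\chi$.} Let $G=a^{-k}\Delta^k\hs$ and $U=a^{-k}\Delta^ku$, so that $G(x)-U(x)=r^\gamma\Phi(x_1/r)+O(ar^{\gamma-1})$. For a grid point $x$ with $x_1-p\in[r,4r]$, let $x^*$ be its reflection in the hyperplane $\{x_1=p\}$. It is a grid point, and $r^\gamma\Phi(x_1/r)-r^\gamma\Phi(x_1^*/r)=|x-x^*|^\gamma$. Hence
\[
0\leq S(x):=|x-x^*|^\gamma-G(x)+G(x^*)=U(x^*)-U(x)+O(ar^{\gamma-1}).
\]
Let $\chi(x)\neq0$ and $y=x+ae_1$. The H\"older constraint on $G$, applied to the pairs $(y,x^*)$ and $(x,y^*)$, gives
\[
G(y)-G(x)\leq S(x)+O(ar^{\gamma-1}),\qquad G(x)-G(y)\leq S(y).
\]
Therefore
\[
|\Delta G(x)|\leq U(x^*)-U(x)+U(y^*)-U(y)+O(ar^{\gamma-1}).
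\]
Multiply by $\chi(x)$ and sum over $x$. On the right, $U$ is summed against smooth weights that vanish near $x_1=0$ and $x_1=1$ and have $k$-th derivatives $O(r^{-k})$. Summing by parts $k$ times and multiplying by $a^k/n$, we get
\begin{equation}\label{flat}
\frac1n\sum_x\chi(x)\,|\Delta^{k+1}\hs(x)|\leq Ca^\alpha\Big(\frac{\|u\|_n}{a^\gamma r^k}+(a/r)^{1-\gamma}\Big).
\end{equation}
By \eqref{contra}, the right-hand side has mean $o(a^\alpha)$.

\emph{Step 2: extracting the small scales of $\hs$.} For $0<t\leq1$, glue Taylor polynomials of $\hs$ of degree $k$ with a smooth partition of unity at scale $t$. This standard construction gives a smooth function $\hs_t$ with
\[
\|\partial^\beta(\hs-\hs_t)\|_\infty\leq Ct^{\alpha-|\beta|}\ \ (|\beta|\leq k),\qquad\|\partial^\beta\hs_t\|_\infty\leq Ct^{\gamma-1}\ \ (|\beta|=k+1).
\]
Writing $\ell=|x-y|$, we deduce that
\[
[\hs-\hs_t]_{x,y}\leq\ell^\gamma\big(1+C\min\{(\ell/t)^{1-\gamma},(t/\ell)^\gamma\}\big).
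\]
These minima have a bounded sum over dyadic values of $t$. Fix a large integer $J$, and let
\[
\varphi=\frac1J\sum_{j=J+1}^{2J}\hs_{2^ja},\qquad w=\hs-\varphi .
\]
In what follows $n$ is large, $C$ depends neither on $J$ nor on $c$, and $C_J$ does not depend on $c$. We have
\begin{equation}\label{wbounds}
[w]_{x,y}\leq(1+C/J)\,\ell^\gamma,\qquad\|\partial^\beta w\|_\infty\leq C_Ja^{\alpha-|\beta|}\ \ (|\beta|\leq k),\qquad|\Delta^{k+1}\varphi|\leq C2^{-J(1-\gamma)}a^\alpha .
\end{equation}

\emph{Step 3: the competitor.} Let $z=(1-\chi)w+\chi v$. For $|\beta|=k$, Leibniz's rule shows that $\partial^\beta z-(1-\chi)\partial^\beta w-\chi\,\partial^\beta v$ is bounded by $C_J(a/r)a^\gamma$ and is Lipschitz with constant $C_J(a/r)a^{\gamma-1}$. Its increments are thus at most $C_J(a/r)\ell^\gamma$. Also $|\chi(x)-\chi(y)|\,\|\partial^\beta(v-w)\|_\infty\leq C_J(a/r)^\gamma\ell^\gamma$. Since $a/r\to0$, there is a constant $C_1$, independent of $J$ and $c$, such that
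\[
[z]_{x,y}\leq\min\big\{(1+C_1/J)\,\ell^\gamma,\ C_Ja^\gamma\big\}.
\]
The same computation applies to $\chi w$. With the constant $C_J$ of the last display, set
\[
\tau=\frac{1-1/J}{1+C_1/J},\qquad\ell_0=J^{-1/(1-\gamma)}r,\qquad\delta=C_J(a/\ell_0)^\gamma,\qquad s^\circ=(1-\delta)s_*+\tau z .
\]
Note that $\delta\to0$. If $\ell\leq\ell_0$, then $[s_*]_{x,y}\leq\ell^\gamma/J$ by \eqref{target}, and $\tau[z]_{x,y}\leq(1-1/J)\ell^\gamma$. If $\ell>\ell_0$, then $[z]_{x,y}\leq\delta\ell^\gamma$. In both cases $[s^\circ]_{x,y}\leq\ell^\gamma$, so $s^\circ\in\cH(\alpha,1)$. Moreover, after increasing $C_J$,
\begin{equation}\label{cost}
\|s^\circ-s_*\|_\infty^2\leq\big(\delta\|s_*\|_\infty+\|z\|_\infty\big)^2\leq C_J(a^\gamma r^k)^2\leq2C_Jc^2a^\alpha .
\end{equation}

\emph{Step 4: the competitor fits the noise better.} We have
\[
s^\circ-\hs=\chi v-\chi w+(s_*-\varphi)-(1-\tau)z-\delta s_* .
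\]
The functions $z$, $\chi w$ and $s_*-\varphi=w-u$ lie in $\cH(\alpha,C)$, and each has mean squared norm $O(a^\alpha)$. By \eqref{target}, $|\Delta^{k+1}s_*|=o(a^\alpha)$. By \eqref{wbounds},
\[
\Delta^{k+1}(\chi w)=\chi\,\Delta^{k+1}\hs-\chi\,\Delta^{k+1}\varphi+o(a^\alpha)
\]
uniformly. Together with \eqref{flat} and \eqref{wbounds}, this shows that
\[
\E R(\chi w)+\E R(s_*-\varphi)\leq\big(C2^{-J(1-\gamma)}+o(1)\big)a^\alpha .
\]
Apply Lemma \ref{lem:rough} to these two functions, and to $z$ with $m=1$. As $1-\tau\leq C/J$ and $\E\ip\eps{s_*}=0$,
\[
\liminf a^{-\alpha}\,\E\ip\eps{s^\circ-\hs}\geq c_0-C\big(J^{-1}+m^{-\theta}+m^{k+1}2^{-J(1-\gamma)/2}\big).
\]
Choose $m$, and then $J$, so that the right-hand side is at least $c_0/2$. These choices do not depend on $c$. Now \eqref{basic} and \eqref{cost} give $c_0\leq2C_Jc^2$, which is false if $c$ was chosen small enough.

In both cases no subsequence satisfies \eqref{contra}, and the lower bound follows.
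\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $m=\lfloor n^{1/d}\rfloor$ and $a=1/m$. Split $\cX=\{1,\dots,n\}$ into groups $G_1,\dots,G_m$ whose sizes differ by at most one, and take $x_i=i$. Two distinct points of $G_j$ and $G_{j'}$ are put at distance $a\max(1,|j-j'|)$. This is a metric. We have $N(t)\leq2/t$ for $a\leq t\leq1$, and $N(t)\leq n\leq(2/t)^d$ for $t<a$. So (\textbf{Ad}) holds with $A=2^d$.

Let $r=a^{1/(1+\alpha)}$, and let $s_*=c\,r^\alpha\sin(ja/r)$ on $G_j$, where $c\leq1/2$ is a small constant. Then $s_*\in\cH(\alpha,1)$. Denoting empirical means by a bar, define
\[
s=\bar s_*+(1-a^\alpha/2)\bar\eps+(a^\alpha/2)\eps,\qquad e=Y-s=(1-a^\alpha/2)(\eps-\bar\eps)+s_*-\bar s_* .
\]
The function $s$ takes two values at distance $a^\alpha$, so it lies in $\cH(\alpha,1)$. We show that $\hs=s$ with probability tending to one.

Let $S_j=e(G_1\cup\dots\cup G_j)$, so that $S_0=S_m=0$. The contribution of the noise to $\max_j|S_j|$ is $O_{\mathbb P}(\sqrt n)$. That of $s_*$ is at most $Cc(nr^{1+\alpha}+m)=Cc(na+m)$. As $d>2$, both $\sqrt n$ and $m$ are $o(na)$. Hence, for small $c$, the following holds with probability tending to one:
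\begin{itemize}
\item $\max_j|S_j|\leq na/16$;
\item $e_i\eps_i\geq1/2$ for all $i$;
\item each group contains at least $na/4$ errors of each sign, by Hoeffding's inequality.
\end{itemize}
On this event, each group carries a mass at least $na/8$ of both $e_+$ and $e_-$. We transport $e_+$ onto $e_-$ as follows. First send a mass $|S_j|$ from $G_j$ to $G_{j+1}$ if $S_j>0$, and in the other direction otherwise. The remaining masses are balanced in each group, and we match them within the group. All the mass moves by the distance $a$. So every $s'\in\cH(\alpha,1)$ satisfies
\[
\sum_ie_is'_i\leq a^\alpha|e_+|_1=\sum_ie_is_i,
\]
which characterizes $s$ as the projection of $Y$. Finally, $\|s-s_*\|_n\geq\|s_*-\bar s_*\|_n-a^\alpha/2\geq c\,r^\alpha/2$ for large $n$, since $r\to0$ and $a/r\to0$. As $r^{2\alpha}\geq n^{-2\alpha/(d(1+\alpha))}$, the theorem follows.
\end{proof}

\subsection{Proofs related to Section \ref{sec:interval}}

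For a finite signed measure $\mu$ on $[0,1]$ and $0<t\leq1$, let
\[
V(\mu,t)=\sum_I\sup_{J\subset I}|\mu(J)| ,
\]
where $I$ runs over the regular partition of $[0,1]$ into $\lceil1/t\rceil$ intervals and $J$ runs over intervals. Fix an integer $D\geq1$, and put $r=1/D$ and $\overline V(\mu)=r^{-1}\int_0^rV(\mu,t)\,dt$. For $u\in\cH(\alpha,2L)$, let $\bar u$ be its piecewise linear interpolant at the multiples of $r$. Then $|u-\bar u|\leq2Lr^\alpha$, and $\bar u$ is $2Lr^{\alpha-1}$-Lipschitz.

The next lemma rests on the geometry of transport with a concave cost (McCann \cite{McC}). Bounding the long edges by the imbalance of an interval is a device from the theory of random matchings \cite{HPPS,HJW}.

\begin{lemma}\label{lem:line}
Let $0<\alpha<1$ and $\mu([0,1])=0$. Suppose that $s$ maximizes $\int s\,d\mu$ over $\cH(\alpha,L)$, and let $u=s-s_*$. Then $-\int\bar u\,d\mu\leq4Lr^\alpha\,\overline V(\mu)$.
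\end{lemma}

\begin{proof}
By the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil} for the metric $L|x-y|^\alpha$, there is a nonnegative measure $\pi$ with marginals $\mu_+$ and $\mu_-$ such that $\int s\,d\mu=\int L|x-y|^\alpha\,d\pi$. So $\pi$ is carried by
\[
\Gamma=\{(x,y)\ ;\ s(x)-s(y)=L|x-y|^\alpha\}.
\]
On $\Gamma$ we have $u(x)\geq u(y)$, hence $\bar u(y)-\bar u(x)\leq4Lr^{\alpha-1}\min(|x-y|,r)$. It follows that
\[
-\int\bar u\,d\mu\leq4Lr^{\alpha-1}\int_0^r\pi(|x-y|>t)\,dt .
\]
It remains to prove that $\pi(|x-y|>t)\leq V(\mu,t)$.

Let $I$ be an interval of length at most $t$. Let $E$ be the set of $x\in I$ such that $(x,y)\in\Gamma$ for some $y$ with $|x-y|>t$, and let $J$ be the convex hull of $E$. We claim that no $(x',y')\in\Gamma$ has $x'\notin J$ and $y'\in J$. Suppose there is one, with $x'$ to the left of $J$, say. Then $x'<x\leq y'$ for some $x\in E$. Take $y$ associated with $x$, and put $\ell=|x-y|$, $\ell'=y'-x'$ and $\delta=y'-x$. We have $\delta<\min(\ell,\ell')$. Adding the equalities for $(x,y)$ and $(x',y')$, and using the constraints for $(x,y')$ and $(x',y)$, we get
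\[
\ell^\alpha+\ell'^\alpha\leq\delta^\alpha+|x'-y|^\alpha\leq\delta^\alpha+(\ell+\ell'-\delta)^\alpha .
\]
This contradicts strict concavity and proves the claim. Consequently
\[
\pi(x\in I,\ |x-y|>t)\leq\pi(x\in J,\ y\notin J)=\mu(J),
\]
and we sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interval}]
(i) Let $\zeta=n^{-1}\sum_i\eps_i\delta_{x_i}$ and $\mu=n^{-1}\sum_i(Y_i-\hs(x_i))\delta_{x_i}$. The first-order condition for least squares says that $\hs$ maximizes $\int s\,d\mu$ over the ball. As constants may be added freely, $\mu$ has total mass zero. Moreover $\overline V(\mu)\leq\overline V(\zeta)+\|u\|_n$. Let $\Pi$ be the projection onto continuous piecewise linear functions with knots at the multiples of $r$. By Lemma \ref{lem:line},
\begin{align*}
\|u\|_n^2&=\ip u{u-\bar u}+\ip\eps{\bar u}-\int\bar u\,d\mu\\
&\leq6Lr^\alpha\|u\|_n+\|\Pi\eps\|_n\big(\|u\|_n+2Lr^\alpha\big)+4Lr^\alpha\,\overline V(\zeta).
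\end{align*}
If $I$ contains $n_I$ design points, Doob's inequality gives $\E\sup_{J\subset I}|\zeta(J)|\leq4\sigma\sqrt{n_I}/n$. Hence $\E V(\zeta,t)\leq6\sigma/\sqrt{nt}$ and $\E\overline V(\zeta)\leq12\sigma\sqrt{D/n}$. Also $\E\|\Pi\eps\|_n^2\leq2\sigma^2D/n$. Young's inequality now gives (i).

(ii) Here $u=\widetilde s-s_*$, $P$ is the law of $X_1$, $P_n$ is the empirical measure, and $\|\cdot\|_p$ is the norm of $L_p([0,1])$. Constants depend on $\alpha,L,b$. Every density in the ball is bounded by $1+L$.

We first check that $\Omega=\{\min\widetilde s\geq b/2\}$ has probability at least $1-Ce^{-cn}$. As $s$ ranges over the densities of the ball, the functions $g_s=\ln((s+s_*)/(2s_*))$ are uniformly bounded and uniformly H\"older. By concavity, $P_ng_{\widetilde s}\geq0$. So Pinsker's inequality gives $\|u\|_1^2/8\leq-Pg_{\widetilde s}\leq\sup_s(P_n-P)g_s$. Outside $\Omega$, the H\"older property forces $\|u\|_1\geq c$. Hoeffding's inequality on a finite sup-norm net then gives the claim.

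We now work on $\Omega$. For $s\in\cH(\alpha,L)$ and small $\tau>0$, the function $\widetilde s+\tau\big(s-\widetilde s-\int(s-\widetilde s)\big)$ is a density in the ball. Differentiating the log-likelihood at $\tau=0$ shows that $\widetilde s$ maximizes $\int s\,d\mu$ over the ball, where
\[
\mu=\frac{P_n}{\widetilde s}-P_n(1/\widetilde s)\,\mathrm{Leb}=\zeta-\Big(\frac u{\widetilde s}+m\Big)\mathrm{Leb},\qquad\zeta=\frac{P_n-P}{\widetilde s},\qquad m=P_n(1/\widetilde s)-1 .
\]
The function $1/\widetilde s$ is bounded and H\"older. So, for an interval $J$ of length at most $r$,
\[
|\zeta(J)|\leq C|(P_n-P)(J)|+Cr^\alpha(P_n+P)(J).
\]
Since $\mu$ has total mass zero, $|m|\leq\overline V(\zeta)+C\|u\|_2$. Therefore
\[
\overline V(\mu)+|m|\leq C\big(\overline V(P_n-P)+r^\alpha+\|u\|_2\big).
\]
We have $\int u\bar u/\widetilde s=\int\bar u\,d\zeta-m\int\bar u-\int\bar u\,d\mu$, and $|\int\bar u|\leq Cr^\alpha$ because $\int u=0$. Lemma \ref{lem:line} thus gives
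\[
c\|u\|_2^2\leq\int\bar u\,d\zeta+Cr^\alpha\big(\overline V(P_n-P)+r^\alpha+\|u\|_2\big).
\]

Let $\Xi$ be the supremum of $|(P_n-P)g|$ over the functions $g$ with $\|g\|_2\leq1$ that are affine on each of the $D$ cells. Then $\E\Xi^2\leq CD/n$. On these cells, choose step functions $q$ and $w$ with $|q-1/\widetilde s|\leq Cr^\alpha$ and $|\bar u|\leq w\leq|u|+Cr^\alpha$. Then
\[
\int\bar u\,d\zeta\leq(P_n-P)(q\bar u)+Cr^\alpha(P_n+P)w\leq C(\Xi+r^\alpha)(\|u\|_2+r^\alpha).
\]
It follows that on $\Omega$,
\[
\|u\|_2^2\leq C\big(\Xi^2+r^{2\alpha}+r^\alpha\,\overline V(P_n-P)\big).
\]
By symmetrization and the maximal inequality used in (i), $\E\overline V(P_n-P)\leq C\sqrt{D/n}$. Hence $\E\|u\|_2^2\leq C(D^{-2\alpha}+D/n+e^{-cn})$, and we take $D=\lceil n^{1/(2\alpha+1)}\rceil$.
\end{proof}

\end{document}
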